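\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\baselineskip=15.5pt

\begin{center}
{\huge Probabilities of Andreev reflection\\[2mm]
at Hadron/Color superconductor interface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{center}
{\large Abstract}
\end{center}
We compute the Andreev reflection amplitudes of mesons and baryons at the surface of a color superconductor. In the constituent quark picture, they are expressed exactly through single-quark amplitudes, for arbitrary values and profiles of the three gaps. For baryons, the color configurations counted previously cancel each other, and a reflection survives only through an induced color sextet amplitude. At the color-flavor locked interface, the decuplet is never Andreev-reflected, while each octet baryon is reflected with probability $1/81$ at the Fermi surface, whatever the profile. We also obtain the leading Andreev probability in a tunneling model with confined baryons. There a different process, the absorption of a diquark by the condensate, is dominant. The reflection of all three quarks adds less than $2/25$ of its amplitude at every energy below the gap.

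\section{Introduction}

Cold quark matter at high density is expected to be a color superconductor (CSC) \cite{review}. Its best known forms are the two-flavor (2SC) phase and the color-flavor locked (CFL) phase \cite{CFL}. If a neutron star has such a core, baryon number and heat must cross an interface between hadronic matter and the CSC phase.

In a metal-superconductor junction, transport below the gap proceeds by Andreev reflection, in which an electron returns as a hole and leaves a Cooper pair behind \cite{AR}. The corresponding problem for one quark was solved by Sadzikowski and Tachibana \cite{ST}. Juzaki and Tachibana \cite{JT} extended it to hadrons, by reflecting each constituent quark separately and keeping the color-singlet outcomes. They listed the reflected hadrons by counting color configurations. For instance, they found that a neutron returns as a $\Xi^0$ hole or as a neutron in the ratio $2:1$. They left open the calculation of probabilities and a field theoretical treatment.

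Two later works are close to these questions. Zhang, Tajima and Tachibana \cite{ZTT} introduced a tunneling Hamiltonian which converts a baryon into three quarks. They computed the Josephson current, without the color-flavor structure of the pairs, and pointed out that Andreev reflection would appear at fourth order. Ref.~\cite{ZHTTS} retained that structure and computed the Andreev current, but for free quarks incident on the 2SC phase. To our knowledge, no Andreev probability has been obtained for a hadron.

The aim of this paper is to obtain these probabilities in both descriptions. The signs of the color configurations turn out to be essential, and they change several conclusions of \cite{JT}. Section 2 prepares the single-quark amplitudes. Section 3 treats mesons and baryons in the constituent picture, and then confined baryons in the tunneling model. Section 4 contains a summary and discussions.

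\section{Reflection amplitudes of a single quark}

We identify the colors $R,G,B$ with the flavors $u,d,s$, so that color indices $a,b$ and flavor indices $i,j$ run over the same set. The gap matrix is
\begin{equation}
M^{ij}_{ab}=\Delta_{ij}\,(\delta^i_a\delta^j_b-\delta^j_a\delta^i_b),
\qquad \Delta_{ij}=\Delta_{ji}\ge0,\qquad \Delta_{ii}=0 .
\label{gap}
\end{equation}
In the 2SC phase only $\Delta_{ud}$ is nonzero. By the CFL phase we mean $\Delta_{ud}=\Delta_{us}=\Delta_{ds}=\Delta$. The matrix $M$ has a $3\times3$ block $M_3=(\Delta_{ij})$ on $(u_R,d_G,s_B)$. It also has three $2\times2$ blocks $-\Delta_{ij}\sigma_1$, on $(u_G,d_R)$, $(u_B,s_R)$ and $(d_B,s_G)$.

Let us take massless quarks moving along the normal $x$ of the interface. If $C\gamma_5$ is absorbed into the hole component, the Bogoliubov--de Gennes (BdG) equations \cite{ST} read
\begin{equation}
\begin{pmatrix}
-\ii\alpha_x\partial_x-\mu+U & M\\
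M & \ii\alpha_x\partial_x+\mu-U
\end{pmatrix}
\begin{pmatrix}\psi_p\\ \psi_h\end{pmatrix}
=E\begin{pmatrix}\psi_p\\ \psi_h\end{pmatrix}.
\label{bdg}
\end{equation}
The gaps vanish for $x<0$, are constant for large $x$, and are otherwise arbitrary. We have allowed a potential $U(x)$, diagonal in color and flavor, independent of color for $x<0$ and constant for large $|x|$. It can represent the leading mass effect $m_s^2/2\mu$ \cite{BS} and shifts of the chemical potentials.

The matrix $\alpha_x$ is conserved. An incident quark has $\alpha_x=+1$, and the only left-moving wave in this sector is the hole. The two states of the sector play the role of the constituent spin, on which the scattering acts trivially. Setting $\psi_h=r\psi_p$ in (\ref{bdg}), we get the usual Riccati form \cite{SM},
\begin{equation}
\ii\,\partial_x r+rMr+M-2Er+[r,U]=0 .
\label{riccati}
\end{equation}
The boundary condition is that the waves at large $x$ are outgoing or decaying. The reflection matrix is $r$ at $x=0$.

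Eq.~(\ref{bdg}) does not mix the four blocks of $M$. Within a $2\times2$ block, it couples each quark only to the hole of the other one. Hence the amplitude for a quark $(i,a)$ to return as a hole $(j,b)$ has the form
\begin{equation}
r^{ij}_{ab}=\rho_{ij}\,\delta^i_a\delta^j_b-f_{ij}\,\delta^j_a\delta^i_b,
\qquad f_{ii}=0 .
\label{rgen}
\end{equation}

The sector $\alpha_x=-1$ obeys the same equations with $\psi_p\leftrightarrow\psi_h$ and $U\to-U$, once a factor $e^{\mp\ii\mu x}$ is removed. It describes an incident Fermi sea hole if its energy is $\bar E<\mu$, and an incident antiquark if $\bar E>\mu$. We mark its amplitudes by a bar.

The general formulae of section 3 use only (\ref{rgen}). For explicit values, we take $U=0$ and a common profile $M(x)=h(x)M$, with $h=1$ at large $x$. Then (\ref{riccati}) is diagonal in an eigenbasis of $M$, so that $r=R(M)$. The scalar function $R(\delta)$ is odd, and flux conservation gives $|R|\le1$. For a step profile,
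\begin{equation}
R(\delta)=\frac{E-\sqrt{E^2-\delta^2}}{\delta},
\label{step}
\end{equation}
where the root is $\ii\sqrt{\delta^2-E^2}$ for $E<|\delta|$. At $E=0$, the constant $-\ii\,\sgn\,\delta$ solves (\ref{riccati}) for every $h(x)$ and satisfies the boundary condition. Therefore
\begin{equation}
r\to-\ii\,\sgn M\qquad (E\to0,\ \text{any profile}).
\label{fermi}
\end{equation}

In the CFL phase, $M=\Delta(3\Pi-T)$. Here $\Pi^{ij}_{ab}=\delta^i_a\delta^j_b/3$ projects on the singlet, and $T^{ij}_{ab}=\delta^j_a\delta^i_b$ obeys $T^2=1$ and $T\Pi=\Pi$. Thus $M=2\Delta\Pi-\Delta T(1-\Pi)$. With $r_1=R(2\Delta)$ and $r_8=R(\Delta)$, we find
\begin{equation}
r^{ij}_{ab}=X\delta^i_a\delta^j_b+Y\delta^j_a\delta^i_b,
\qquad X=\frac{r_1+r_8}{3},\qquad Y=-r_8 .
\label{XY}
\end{equation}
Although $M$ is antisymmetric in color, $r$ has a symmetric (sextet) part, proportional to $X+Y=(r_1-2r_8)/3$. It allows $u_R\to u_R^H$, a channel which is present in \cite{ST} but is not used in \cite{JT}. A similar induced sextet is known in the anomalous propagator \cite{SWR}. Table 1 collects the amplitudes.

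\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
typical process & general & CFL & CFL, $E\to0$\\ \hline\hline
$u_R\to d_G^H$ & $\rho_{ud}$ & $X$ & $-2\ii/3$\\ \hline
$u_G\to d_R^H$ & $-f_{ud}$ & $Y$ & $\ii$\\ \hline
$u_R\to u_R^H$ & $\rho_{uu}$ & $X+Y$ & $\ii/3$\\ \hline
\end{tabular}
\caption{Reflection amplitudes of quarks}
\end{table}

\section{Reflection amplitudes at Hadron/CSC interface}

In sections 3.1 and 3.2 we adopt the model of \cite{JT}. A hadron is a color-singlet state of noninteracting constituents, so its scattering matrix is the tensor product of the single-quark ones. The Andreev probability $P$ is the probability that all constituents come back and are in a color-singlet state. As in \cite{JT}, the colored outcomes are counted as ordinary reflection. This last prescription is not needed in section 3.3. We drop overall signs which do not affect $P$.

\subsection{Andreev reflection of mesons}

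Both the incident and the reflected pair have the color wave function $\delta_{ab}/\sqrt3$. The amplitude for $i\bar j\to j'\bar i'$ is therefore
\begin{equation}
\mathcal M=\frac13\sum_{a,b}r^{ii'}_{ab}\,\bar r^{jj'}_{ab}.
\end{equation}
We name the reflected pair by its flavor quantum numbers. By (\ref{rgen}), the two color matrices overlap only if the unordered pairs $\{i,i'\}$ and $\{j,j'\}$ coincide. This leaves
\begin{align}
\mathcal M(i\bar j\to i\bar j)&=-\tfrac13\,(\rho_{ij}\bar f_{ji}+f_{ij}\bar\rho_{ji})\qquad(i\ne j),
\label{mes1}\\
\mathcal M(i\bar i\to k\bar k)&=\tfrac13\,(\rho_{ik}\bar\rho_{ik}+f_{ik}\bar f_{ik}).
\label{mes2}
\end{align}

\subsubsection{Mesons without $s$ quarks}

At the 2SC interface, the only nonzero amplitudes are $\rho_{ud}=\rho_{du}=f_{ud}=f_{du}=R(\Delta_{ud})$. Eqs.~(\ref{mes1}) and (\ref{mes2}) give $-\frac23R\bar R$ for the three pions, and $+\frac23R\bar R$ for $(u\bar u+d\bar d)/\sqrt2$. At the CFL interface, the pion amplitude is
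\begin{equation}
\mathcal M_8=\tfrac13\,(X\bar Y+Y\bar X).
\end{equation}
For $E,\bar E\to0$, the pion probabilities are thus $4/9$ (2SC) and $16/81$ (CFL).

A true antiquark lies far from the Fermi surface. For a step and $\bar E\gg\Delta$, we have $\bar R\simeq\delta/2\bar E$. The two probabilities at $E\to0$ then drop to $(\Delta_{ud}/3\bar E)^2$ and $(5\Delta/18\bar E)^2$.

\subsubsection{Mesons with $s$ quarks}

At the 2SC interface, the amplitudes of kaons and of $s\bar s$ vanish. The octet $\eta_8$ and the singlet $\eta_1$ are reflected through their nonstrange components, whose weights are $1/3$ and $2/3$.

At the CFL interface, (\ref{mes1}) gives $\mathcal M_8$ for all kaons. The matrix (\ref{mes2}) is $\mathcal M_8\delta_{ik}+(X\bar X+Y\bar Y)/3$. Its eigenvalue is $\mathcal M_8$ for $\pi^0$ and $\eta_8$, while for $\eta_1$ it is
\begin{equation}
\mathcal M_1=\mathcal M_8+X\bar X+Y\bar Y .
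\end{equation}
So $\eta_8$ is reflected exactly as a pion is, whereas \cite{JT} found no reflection of $\eta$. The results are listed in Table 2.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
incident meson & $\pi$ & $K$ & $\eta_8$ & $\eta_1$\\ \hline\hline
2SC & $4/9$ & $0$ & $4/27$ & $8/27$\\ \hline
CFL & $16/81$ & $16/81$ & $16/81$ & $1$\\ \hline
\end{tabular}
\caption{Total Andreev probabilities of mesons for $E,\bar E\to0$}
\end{table}

\subsection{Andreev reflection of baryons}

The color wave function is now $\epsilon_{abc}/\sqrt6$. For quarks of energies $E_1,E_2,E_3$, the amplitude from the flavors $ijk$ to the hole flavors $i'j'k'$ is
\begin{equation}
\mathcal B^{ijk}_{i'j'k'}=\frac16\,\epsilon_{abc}\,\epsilon_{a'b'c'}\;
r^{ii'}_{aa'}(E_1)\,r^{jj'}_{bb'}(E_2)\,r^{kk'}_{cc'}(E_3).
\label{B}
\end{equation}

Let us begin with a cancellation. Suppose that each $r$ is antisymmetric in its color indices. Exchanging the dummy indices $(a,b,c)\leftrightarrow(a',b',c')$ leaves $\epsilon\epsilon$ unchanged and produces the factor $(-1)^3$. Hence
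\begin{equation}
r^{ij}_{ab}=-r^{ij}_{ba}\quad\Longrightarrow\quad \mathcal B=0 .
\label{nogo}
\end{equation}
In particular, no baryon is Andreev-reflected if the quark amplitudes are taken proportional to the gap matrix. A baryon reflection needs the sextet part of $r$.

Two conservation laws restrict the channels further. Let $N_i$ count quarks of flavor $i$, and $N^a$ quarks of color $a$. On a color singlet, each $N^a$ equals the baryon number. A pair associated with $\Delta_{ij}$ has flavors $\{i,j\}$ and colors $\{i,j\}$, so each $N_i-N^i$ is conserved. If a baryon $B$ returns as the hole of $B'$, this gives
\begin{equation}
N_i(B)+N_i(B')=2\qquad(i=u,d,s).
\label{content}
\end{equation}
This is the $(uds)^2$ content of the CFL order parameter \cite{SW,KF}.

Next, if one gap $\Delta_{ij}$ vanishes identically, every remaining pair contains exactly one quark of the third color $k$. Then $N^i+N^j-N^k$ is conserved, and on singlets it is the baryon number. Therefore a baryon can be Andreev-reflected only if all three gaps are present. This extends the 2SC result of \cite{JT} to the phases with two gaps.

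Both charges are combinations of flavor numbers and color generators. The two rules thus survive any interaction which conserves color and flavor, provided that it induces no new condensate breaking them and that no excitation is left in the superconductor.

\subsubsection{Amplitudes for arbitrary gaps}

Here we take $E_1=E_2=E_3=E$, so that $\mathcal B$ commutes with permutations of the quarks.

Let us first consider a baryon with two flavors, $iij$, and call the third flavor $k$. By (\ref{content}), the hole has the content $kkj$. We label the flavor orderings on both sides by the position of $j$. Then $\mathcal B$ is a $3\times3$ matrix with a common diagonal element $\alpha$ and a common off-diagonal element $\beta$. For the neutron ($i=d$, $j=u$, $k=s$), the nonzero terms of $6\mathcal B$ are
\begin{align*}
udd\to uss:\qquad
&u_Rd_Gd_B\to(u_Rs_Bs_G)^H, && +\rho_{uu}\,\rho_{ds}\,f_{ds},\\
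&u_Rd_Bd_G\to(u_Rs_Gs_B)^H, && +\rho_{uu}\,f_{ds}\,\rho_{ds},\\
udd\to sus:\qquad
&u_Rd_Gd_B\to(s_Bu_Rs_G)^H, && -\rho_{us}\,\rho_{du}\,f_{ds},\\
&u_Bd_Rd_G\to(s_Ru_Gs_B)^H, && +f_{us}\,f_{du}\,\rho_{ds}.
\end{align*}
The last two lines, together with their partners for $udd\to ssu$, are the four configurations counted in \cite{JT}. They come with opposite signs, as (\ref{nogo}) requires. In general,
\begin{equation}
\alpha=\tfrac13\,\rho_{jj}\rho_{ik}f_{ik},\qquad
\beta=\tfrac16\,(f_{ij}f_{jk}\rho_{ik}-\rho_{ij}\rho_{jk}f_{ik}).
\end{equation}
The symmetric combination of the three orderings belongs to the decuplet, and the two orthogonal ones to the octet. The amplitudes are the corresponding eigenvalues,
\begin{equation}
A_8(iij)=\alpha-\beta,\qquad A_{10}(iij)=\alpha+2\beta .
\label{two}
\end{equation}

Next, let us take the content $uds$. The hole is again $uds$, so each quark $i$ becomes a hole $\pi(i)$ for some permutation $\pi$ of the flavors. Thus $\mathcal B=\sum_\pi b_\pi\,\pi$. Inserting (\ref{rgen}) into (\ref{B}), we get for the identity, the transpositions and the two cycles
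\begin{align}
b_e&=\tfrac16\,\rho_{uu}\rho_{dd}\rho_{ss},
& b_{ij}&=-\tfrac16\,\rho_{kk}(\rho_{ij}\rho_{ji}+f_{ij}f_{ji}),\nonumber\\
b_+&=\tfrac16(\rho_{ud}\rho_{ds}\rho_{su}-f_{ud}f_{ds}f_{su}),
& b_-&=\tfrac16(\rho_{du}\rho_{sd}\rho_{us}-f_{du}f_{sd}f_{us}).
\label{bs}
\end{align}
The decuplet state $\Sigma^{*0}$ is invariant under all $\pi$. The pair $(\Sigma^0,\Lambda)$ carries the two-dimensional representation, in which $(ud)=\mathrm{diag}(1,-1)$ and the cycles are rotations by $\pm2\pi/3$. Hence
\begin{align}
A(\Sigma^{*0})&=b_e+b_++b_-+b_{ud}+b_{us}+b_{ds},\label{sstar}\\
A(\Sigma^0),\ A(\Lambda)&=b_e-\tfrac12(b_++b_-)\pm\left[b_{ud}-\tfrac12(b_{us}+b_{ds})\right].
\label{three}
\end{align}
The off-diagonal elements give two further channels, $\Lambda\to(\Sigma^0)^H$ and $\Sigma^0\to\Lambda^H$. Their moduli are $\frac{\sqrt3}{2}|b_{us}-b_{ds}\pm(b_+-b_-)|$, which vanish for exact isospin.

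Finally, a baryon with a single flavor cannot satisfy (\ref{content}) and is not Andreev-reflected.

\subsubsection{Probabilities at the CFL interface}

In the CFL phase we can keep the three energies different. Substitution of (\ref{XY}) into (\ref{B}) gives
\begin{align}
6\,\mathcal B={}&(X_1X_2X_3+Y_1Y_2Y_3)\,\epsilon_{ijk}\epsilon_{i'j'k'}\nonumber\\
&+G_1\,\epsilon_{i'jk}\epsilon_{ij'k'}+G_2\,\epsilon_{ij'k}\epsilon_{i'jk'}+G_3\,\epsilon_{ijk'}\epsilon_{i'j'k},
\label{BCFL}
\end{align}
where $X_p=X(E_p)$, $Y_p=Y(E_p)$, $G_1=Y_1X_2X_3+X_1Y_2Y_3$, and $G_2,G_3$ follow cyclically. Every term is antisymmetric in at least two incident flavors. Therefore \emph{the decuplet is not Andreev-reflected, for any energies and any profile}. For the same reason, no decuplet hole is produced. The channels $\Delta\to\Xi^H$ and $\Xi\to\Delta^H$ in Table 4 of \cite{JT} are thus absent.

An octet baryon is specified by a traceless matrix $O$ with $\tr\,O^\dagger O=1$. Its flavor wave functions are
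\begin{equation}
\phi^1_{ijk}=\frac{\epsilon_{jkm}O_{mi}}{\sqrt2},\qquad
\phi^2_{ijk}=\frac{\epsilon_{kim}O_{mj}}{\sqrt2},\qquad
\phi^3_{ijk}=\frac{\epsilon_{ijm}O_{mk}}{\sqrt2}.
\end{equation}
These unit vectors sum to zero, so they span a plane and have mutual overlaps $-1/2$. The first term of (\ref{BCFL}) vanishes on this plane. The tensor multiplying $G_3$ maps $\phi^3(O)$ to $2\phi^3(O^T)$. It annihilates the orthogonal vector in the plane, which is symmetric in $ij$. The other two terms behave in the same way, so
\begin{equation}
\mathcal B=\frac13\sum_{p=1}^3G_p\,|\phi^p(O^T)\rangle\langle\phi^p(O)| .
\label{Boct}
\end{equation}
The transposition of $O$ interchanges $p\leftrightarrow\Xi^-$, $n\leftrightarrow\Xi^0$ and $\Sigma^+\leftrightarrow\Sigma^-$, and fixes $\Lambda$ and $\Sigma^0$. These partners agree with \cite{JT}.

The spin-flavor state of a ground-state octet baryon is
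\begin{equation}
\frac{1}{\sqrt2}\,(\phi_A\chi_A+\phi_S\chi_S),\qquad \phi_A=\phi^3,
\label{su6}
\end{equation}
where $A$ and $S$ mean antisymmetric and symmetric in the first two quarks. The spin states $\chi_{A,S}$ are orthonormal and are unchanged by the scattering. Hence $P=\frac12\tr\,\mathcal B^\dagger\mathcal B$ on the plane, that is,
\begin{equation}
P=\frac1{72}\Big(3\sum_p|G_p|^2+\Big|\sum_pG_p\Big|^2\Big).
\label{Pgen}
\end{equation}
For a baryon with a symmetric orbital wave function $\Phi(E_1,E_2,E_3)$, one averages (\ref{Pgen}) with the weight $|\Phi|^2$.

For equal energies, $\sum_p|\phi^p\rangle\langle\phi^p|=3/2$ on the plane, and (\ref{Boct}) reduces to the single amplitude
\begin{equation}
A=\frac12XY(X+Y)=\frac1{18}\,r_8\,(r_1+r_8)\,(2r_8-r_1),\qquad P=|A|^2 .
\label{main}
\end{equation}
At the Fermi surface $r_1=r_8=-\ii$, so that
\begin{equation}
P=\frac1{81}
\end{equation}
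for every octet baryon, every $\Delta$ and every profile. The ratio of $\Xi^0$ holes to reflected neutrons is $1:80$, instead of $2:1$.

The probability remains small at all common energies $E$. By the maximum modulus principle, the largest value of $|A|$ for $|r_1|,|r_8|\le1$ is reached at $|r_1|=|r_8|=1$. If $\theta$ is the relative phase there, then
\begin{equation}
P=\frac{(1+\cos\theta)(5-4\cos\theta)}{162}\le\frac1{32},
\label{theta}
\end{equation}
with the maximum at $\cos\theta=1/8$. So $P\le1/32$ for any profile.

For the step (\ref{step}), the energy dependence is as follows.
\begin{itemize}
\item For $E\le\Delta$, (\ref{theta}) applies with $\theta=\arcsin(E/\Delta)-\arcsin(E/2\Delta)$. This angle grows from $0$ to $\pi/3$, and $P$ grows from $1/81$ to $1/36$.
\item For $\Delta\le E\le2\Delta$, $r_8$ is real, $|r_1|=1$ and $\mathrm{Re}\,r_1=(r_8+r_8^{-1})/4$. This gives $P=r_8^4(1+r_8^2)/72$, which decreases with $E$.
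\item For $E\ge2\Delta$, the factors $r_8$, $r_1+r_8$ and $r_1-2r_8$ are power series in $\Delta/E$ with nonnegative coefficients, so $P$ keeps decreasing.
\end{itemize}
The maximum for a step is therefore $1/36$. From $R=\delta/2E+\delta^3/8E^3+\cdots$, the tail is $P\simeq(\Delta/E)^{10}/1024$. Without the cancellation (\ref{nogo}), it would fall only as $E^{-6}$.

\subsubsection{Unequal gaps at the Fermi surface}

Let the three gaps be positive but different, with a common profile, and let $E\to0$. The block $M_3$ has zero trace and the determinant $2\Delta_{ud}\Delta_{us}\Delta_{ds}>0$. It thus has one positive and two negative eigenvalues. Let $n$ be the unit eigenvector of the positive one, and put $w_i=n_i^2$. Eq.~(\ref{fermi}) becomes
\begin{equation}
\rho_{ij}=-\ii\,(2n_in_j-\delta_{ij}),\qquad f_{ij}=-\ii\quad(i\neq j).
\end{equation}
Then $\alpha=-2\beta=\frac{2\ii}{3}n_in_k(2w_j-1)$, and (\ref{two}) gives
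\begin{equation}
P_8(iij)=w_iw_k(1-2w_j)^2,\qquad P_{10}(iij)=0 .
\end{equation}
For the content $uds$, (\ref{bs}) gives
\begin{equation}
b_e=\frac{\ii}{6}\prod_l(2w_l-1),\quad
b_\pm=\frac{\ii}{6}(8w_uw_dw_s-1),\quad
b_{ij}=\frac{\ii}{6}(1-2w_k)(4w_iw_j+1).
\end{equation}
Their sum (\ref{sstar}) vanishes because $\sum_iw_i=1$. So the whole decuplet decouples at the Fermi surface, even when the gaps break $SU(3)$.

If $\Delta_{us}=\Delta_{ds}$, diagonalization of $M_3$ yields $w_u=w_d=w$ and $w_s=1-2w$, where
\begin{equation}
w=\frac14\left(1+\frac{\Delta_{ud}}{\sqrt{\Delta_{ud}^2+8\Delta_{us}^2}}\right).
\end{equation}
Eq.~(\ref{three}) then gives $A(\Sigma^0)=\ii w(4w-1)$ and $A(\Lambda)=\ii(2-5w)/3$. The $\Sigma^0$ probability equals the $\Sigma^\pm$ one, as isospin demands, although they come from separate formulae. Table 3 summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
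incident & reflected hole & CFL & $\Delta_{us}=\Delta_{ds}>0$ & a gap absent\\ \hline\hline
$p,\ n$ & $\Xi^-,\ \Xi^0$ & $1/81$ & $w(1-2w)^3$ & $0$\\ \hline
$\Xi^-,\ \Xi^0$ & $p,\ n$ & $1/81$ & $w(1-2w)^3$ & $0$\\ \hline
$\Sigma^\pm,\ \Sigma^0$ & $\Sigma^\mp,\ \Sigma^0$ & $1/81$ & $w^2(4w-1)^2$ & $0$\\ \hline
$\Lambda$ & $\Lambda$ & $1/81$ & $(2-5w)^2/9$ & $0$\\ \hline
decuplet & none & $0$ & $0$ & $0$\\ \hline
\end{tabular}
\caption{Andreev probabilities of baryons for $E\to0$ at fixed gaps}
\end{table}

\subsection{Andreev reflection of confined baryons}

So far, confinement has entered only as a projection. Let us now use a Hamiltonian in which the hadronic side contains no quarks at all. Following \cite{ZTT}, we couple a normal Fermi gas of baryons to quark matter by a baryon--three-quark vertex and omit antiparticles. We take a point contact, and supply the vertex with the octet wave function:
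\begin{equation}
H_T=\lambda\sum_{O,s}B^\dagger_{Os}\,Q_{Os}+\mathrm{h.c.},\qquad
Q_{Os}=\frac1{\sqrt6}\,\Psi_{Os}^{IJK}\,q_Iq_Jq_K .
\end{equation}
Here $I=(i,a,\sigma)$, $s$ is the baryon spin, and $\Psi$ is the product of $\epsilon_{abc}/\sqrt6$ and (\ref{su6}). The operators $B$ and $q$ annihilate particles in one $s$-wave orbital on each side of the contact. Their spectral densities per species and spin are $\nu_B(\xi)$ and $\nu(\xi)$, with $\xi$ measured from the Fermi level. The function $\nu\ge0$ is integrable and otherwise arbitrary. We work at zero temperature and in chemical equilibrium.

The anomalous quark propagator in imaginary time is $\langle\mathrm T\,q_{ia\sigma}(\tau)q_{jb\sigma'}(0)\rangle=\epsilon_{\sigma\sigma'}F^{ij}_{ab}(\tau)$. On an eigenvector of $M$ with eigenvalue $\delta$, it takes the BCS form
\begin{equation}
F(\delta,\tau)=\int d\xi\,\nu(\xi)\,\frac{\delta}{2\omega}\,e^{-\omega|\tau|},
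\qquad \omega=\sqrt{\xi^2+\delta^2}.
\label{F}
\end{equation}
This is odd in $\delta$, as $R$ was. In the CFL phase, $F$ therefore has the structure (\ref{XY}) with
\begin{equation}
X(\tau)=\frac{F_1+F_8}{3},\quad Y(\tau)=-F_8,\qquad F_1=F(2\Delta,\tau),\quad F_8=F(\Delta,\tau).
\end{equation}

We need the anomalous correlator of $Q$, which we write as
\begin{equation}
\langle\mathrm T\,Q_{Os}(\tau)\,Q_{O's'}(0)\rangle=\epsilon_{ss'}\,\tr(OO')\,\mathcal F(\tau).
\end{equation}
Its fifteen Wick contractions fall into two classes.

In six of them, all three quarks propagate between the two vertices. This is the process of section 3.2. The six terms are equal, which cancels the normalization $1/6$, and the fermion sign is $-1$. The spin factor $\chi_m\,\epsilon^{\otimes3}\chi_{m'}$ equals $\delta_{mm'}\epsilon_{ss'}$ for $m,m'=A,S$. The color-flavor factor is given by (\ref{main}). Hence
\begin{equation}
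\mathcal F_{\rm 3q}(\tau)=-\tfrac12\,X(\tau)Y(\tau)\,[X(\tau)+Y(\tau)] .
\end{equation}

In the other nine, two quarks are contracted within each vertex. Only $\phi_A\chi_A$ contributes, with $\chi_A=\epsilon_{\sigma_1\sigma_2}\delta_{\sigma_3s}/\sqrt2$. Its spin contraction gives $\sqrt2$, and the color-flavor contraction is $\epsilon_{abc}\epsilon_{ijm}F^{ij}_{ab}(0)=2[X(0)-Y(0)]\delta_{cm}$. With three choices of the pair, $Q_{Os}$ is replaced by
\begin{equation}
\frac{X(0)-Y(0)}{\sqrt2}\;O_{ck}\,q_{kcs}.
\end{equation}
Thus the baryon gives a diquark to the condensate and becomes a single octet quark. This is the identification familiar from quark-hadron continuity \cite{SW}. Since $O$ is traceless, the last contraction involves only $Y$:
\begin{equation}
\mathcal F_{\rm dq}(\tau)=\tfrac12\,[X(0)-Y(0)]^2\,Y(\tau).
\end{equation}
This class has no counterpart in \cite{JT}, and it is not contained in the factorized three-quark propagator of \cite{ZTT}.

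The relative sign and weight of the two classes can be checked at $\tau=0$. The coefficient $X$ refers to the singlet quark alone, which has only two spin states. By the Pauli principle, $\mathcal F(0)$ must be at most linear in $X$. Indeed, the $X^2$ terms cancel and the sum is $Y^2(Y-3X)/2$.

Adding the two classes, we obtain
\begin{equation}
\mathcal F(\tau)=-\frac{F_8(\tau)}{18}\Big\{[F_1(0)+4F_8(0)]^2
+[F_1(\tau)+F_8(\tau)]\,[2F_8(\tau)-F_1(\tau)]\Big\}.
\label{calF}
\end{equation}
At order $\lambda^2$, the baryon $T$-matrix equals the self-energy. Its anomalous part is $\lambda^2$ times the Fourier transform of $\mathcal F$, continued to the real baryon energy $E$. The $S$-matrix element carries the additional factor $2\pi\sqrt{\nu_B(E)\nu_{B'}(-E)}$. In the partial wave coupled to the contact, we therefore have
\begin{equation}
P(B\to B'^H)=4\pi^2\lambda^4\,\nu_B(E)\,\nu_{B'}(-E)
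\left|\int_{-\infty}^{\infty}d\tau\,e^{E\tau}\mathcal F(\tau)\right|^2+O(\lambda^6).
\label{Ptun}
\end{equation}
The integral converges for $0\le E<\Delta$. The factor $\tr(OO')$ selects the same partners $B'$ as in Table 3.

Let us compare the two processes. Writing $\omega_1>\omega_8$ for the two energies in (\ref{F}), we have
\begin{equation}
2F_8-F_1=\Delta\int d\xi\,\nu(\xi)\left(\frac{e^{-\omega_8|\tau|}}{\omega_8}-\frac{e^{-\omega_1|\tau|}}{\omega_1}\right).
\end{equation}
This is positive and decreases with $|\tau|$, and the same holds for $F_1+F_8$. Moreover, $z=F_1(0)/F_8(0)$ is a weighted average of $2\omega_8/\omega_1$, so $1<z<2$. Consequently,
\begin{equation}
0<\frac{\mathcal F_{\rm 3q}(\tau)}{\mathcal F_{\rm dq}(\tau)}
\le\frac{(1+z)(2-z)}{(4+z)^2}<\frac2{25},
\label{ratio}
\end{equation}
where the last step uses that the middle expression decreases for $1\le z\le2$. Since $e^{E\tau}$ is positive, the bound carries over to the amplitudes in (\ref{Ptun}). The two processes interfere constructively, and \emph{diquark absorption is more than $25/2$ times larger in amplitude}, for every $\nu(\xi)$ and every energy below the gap.

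As an example, let $\nu$ be constant for $|\xi|<W$ and zero outside, with $W\gg\Delta$. Then $F_1(0)+4F_8(0)\simeq6\nu\Delta L$, where $L=\ln(2^{2/3}W/\Delta)$. Also, $\int d\tau\,e^{E\tau}F_8\simeq\pi\nu\Delta/\sqrt{\Delta^2-E^2}$. The integral of $\mathcal F_{\rm 3q}$ stays finite as $W\to\infty$, because $F(\delta,\tau)\to\nu\delta K_0(|\delta\tau|)$ is only logarithmically singular. The leading term of (\ref{Ptun}) becomes
\begin{equation}
P=(2\pi\lambda)^4\,\nu_B\,\nu_{B'}\,\frac{\nu^6\Delta^6L^4}{\Delta^2-E^2}\,\big[1+O(L^{-2})\big].
\end{equation}

\section{Summary and Discussions}

In this paper, we solved the constituent model of \cite{JT} for its Andreev amplitudes. They are given by (\ref{mes1}) and (\ref{mes2}) for mesons, and by (\ref{two})--(\ref{three}) and (\ref{BCFL}) for baryons. The octet partners found in \cite{JT} are confirmed. However, color interference reduces their CFL probability to $1/81$ at the Fermi surface, and it removes the decuplet channels. The $\eta$ meson, on the other hand, is Andreev-reflected.

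For confined baryons, we obtained the probability (\ref{Ptun}) and the bound (\ref{ratio}). The correlator $\mathcal F$ also determines the Josephson current of \cite{ZTT}. It carries baryon number two, so the conservation law of section 3.2 makes it vanish for the 2SC condensate. For the CFL condensate it is given by (\ref{calF}).

For neutron stars, the factor $\nu_{B'}(-E)$ matters, since a hole needs an occupied Fermi sea. A neutron can return as a single baryon hole only if $\Xi^0$ is present, and a proton only if $\Xi^-$ is present. This channel is therefore closed in purely nucleonic matter, while a $\Lambda$ needs only its own sea.

Our results are statements about two mean-field models, which describe a transparent interface and a weak contact, respectively. The number $1/81$ belongs to the first one, at normal incidence. The bound $2/25$ belongs to the second one, at leading order in $\lambda$ and with one quark orbital; the expansion fails close to $E=\Delta$. We have not included the emission of Nambu-Goldstone bosons or kaon condensation, either of which can relax the rule (\ref{content}). These effects, and the value of $\lambda$ in QCD, remain open.

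\end{document}
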